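\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage[colorlinks]{hyperref}
\begin{document}

\title{Decaying vacuum from an action principle: recurrent de Sitter phases and a sharp bound for the coincidence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Running vacuum cosmologies joining two de Sitter phases have been argued to alleviate the coincidence problem, because the vacuum and matter densities become equal twice. The argument has lacked both a covariant action and a quantitative content. Here it is shown that: (i) every adiabatic vacuum decay exerting no force on the created fluid follows locally from one simple type of action, with no symmetry assumed; (ii) a general running law $\Lambda(H)$ is obeyed exactly by the only nonsingular flat solution of such an action, which is a global attractor free of ghost and gradient instabilities; (iii) a permanent final de Sitter phase makes the long-run coincidence fraction vanish; and (iv) if vacuum domination lasts ${\cal N}$ Hubble times, any decaying vacuum with cold matter spends at least a fraction $1.038/(1.26+{\cal N})$ of the cycle with the two densities within a factor of ten. The analytic form of this bound is sharp and independent of the hierarchy of scales. A one-parameter extension of the usual law leaves the whole past unchanged and makes the density parameters exactly periodic in $\ln H$, with infinitely many coincidences.
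\end{abstract}

\maketitle

\section{Introduction}

The $\Lambda$CDM model accounts for most cosmological observations \cite{Planck}, but it does not relate the present acceleration to the primordial one. Nor does it explain the size of the vacuum energy density \cite{SW89}, or why that density is comparable to the matter density today.

Decaying vacuum models address these questions by letting the cosmological term feed the material medium. For a broad class of laws $\Lambda(H)$ the Universe leaves an unstable de Sitter state, goes through the radiation and matter eras, and settles in a second de Sitter state \cite{LBS2013,Perico2013}. Zilioti, Santos and Lima \cite{ZSL} observed that the vacuum and fluid densities are then equal twice. They described the density parameters as periodic in the long run and concluded that the coincidence problem is alleviated. They also suggested that the last de Sitter phase might decay and open a new cycle, and they singled out the absence of a covariant Lagrangian as the chief weakness of the scenario.

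Several field descriptions have been tried. Those of Refs.~\cite{ML2002,Bessada} and the vacuumon of Ref.~\cite{BMS} reproduce the background expansion, but their potential is in general not the vacuum energy, and their stress tensor does not split into the original vacuum and fluid. In the quantum field theory approach the running arises when a renormalization scale is identified with $H$ on a homogeneous background \cite{SGM,Sola2026}. Covariant prescriptions for an inhomogeneous vacuum were given without an action in Refs.~\cite{WDW,DWW}. There it was noted that a force-free transfer is irrotational, and that a scalar potential can be read as an interacting vacuum.

A quantitative test of the coincidence was proposed by Scherrer: one computes the fraction of the cosmic lifetime during which the two densities are comparable \cite{Sch05}. It has been evaluated for particular models that end in a singularity or bounce periodically \cite{Sch05,Avelino,CS12,Sch19}. Other proposals use repeated episodes of quintessence domination \cite{DKS,Griest}, a scaling attractor that replaces the final de Sitter phase \cite{ZPC}, or an additional dark component \cite{LXCDM}.

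In this article we supply the action and prove that it is the general one for force-free decay. We then derive a sharp coincidence bound valid for all decaying vacuum histories, and construct a stable, ever-expanding model in which the periodicity sought in Ref.~\cite{ZSL} is exact.

\section{The model: action and basic equations}

We set $8\pi G=c=1$ and use the signature $(-+++)$. The vacuum and the fluid obey
\begin{equation}\label{ein}
G_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu}\equiv(\rho+p)u_\mu u_\nu+p\,g_{\mu\nu}.
\end{equation}
The decay is taken to be adiabatic, meaning that the entropy per particle is constant \cite{L1996}. The state of the fluid is then fixed by its entropy density $s>0$. We allow any $\rho(s)$, smooth for $s>0$ and tending to zero with $s$, such that
\begin{equation}\label{eos}
\mu\equiv\frac{d\rho}{ds}>0,\quad p=s\mu-\rho,\quad 0\le c_s^2\equiv\frac{dp}{d\rho}\le\frac13 .
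\end{equation}
It follows that $dp=s\,d\mu$, that $\rho(s)$ is convex, and that $w\equiv p/\rho$ lies in $[0,1/3]$. For instance, $\rho=ms+bs^{4/3}$ describes matter plus radiation through both eras.

Consider the action
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac R2+s\sqrt{-(\partial\phi)^2}-\rho(s)-V(\phi)\right].
\end{equation}
For constant $V$ this is the velocity potential action of an irrotational fluid \cite{Schutz,AS}. For dust it is the constrained scalar of Refs.~\cite{LSV,CMV}, and otherwise it has the familiar $k$-essence form $P(X)-V(\phi)$. Its relevance here comes from the converse part of the following statement.

\medskip
\noindent{\bf Result 1.} {\it Every solution of (\ref{action}) satisfies (\ref{ein}) with $\Lambda=V(\phi)$, and the transfer $\nabla^\mu T_{\mu\nu}$ is parallel to $u_\nu$. Conversely, take any smooth solution of (\ref{ein}) for which $\nabla^\mu T_{\mu\nu}$ is nonzero and parallel to $u_\nu$. Then it is locally a solution of (\ref{action}), for a potential $V$ that is unique up to a shift of $\phi$.}
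\medskip

The variation of $s$ gives $\sqrt{-(\partial\phi)^2}=\mu$, so that $u_\nu=-\partial_\nu\phi/\mu$ is a unit vector. The variation of the metric gives (\ref{ein}) with $\Lambda=V$, and that of $\phi$ gives
\begin{equation}\label{entropy}
\nabla_\mu(su^\mu)=-V'(\phi).
\end{equation}
Thus the second law is the condition $V'\le0$. The Bianchi identity yields $\nabla^\mu T_{\mu\nu}=\partial_\nu\Lambda=-\mu V'u_\nu$, which proves the direct part.

For the converse, let a dot denote $u^\nu\nabla_\nu$. The hypothesis and the Bianchi identity give $\partial_\nu\Lambda=-\dot\Lambda u_\nu$ with $\dot\Lambda\ne0$. The projections of $\nabla^\mu T_{\mu\nu}=\partial_\nu\Lambda$ along and orthogonal to $u^\nu$ are
\begin{equation}\label{proj}
\mu\nabla_\nu(su^\nu)=-\dot\Lambda,\qquad \mu\dot u_\nu+\dot\mu u_\nu+\partial_\nu\mu=0 .
\end{equation}
In terms of the one-form $\omega=\mu u_\nu dx^\nu$, the second equation reads $i_ud\omega=0$. But $\omega=-h\,d\Lambda$ with $h=\mu/\dot\Lambda$, and so
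\begin{equation}
0=i_u(dh\wedge d\Lambda)=\dot h\,d\Lambda-\dot\Lambda\,dh .
\end{equation}
Hence $h$ is locally a nonvanishing function of $\Lambda$ alone. Define $\phi=\int h\,d\Lambda$ and let $\Lambda=V(\phi)$ be the inverse function. Then $\partial_\nu\phi=-\mu u_\nu$, which is the $s$ equation and fixes $\phi$ up to a constant. Since $V'=\dot\Lambda/\mu$, the first of Eqs.~(\ref{proj}) becomes (\ref{entropy}). All the field equations therefore hold.

\medskip
{\it How does a law $\Lambda(H)$ arise?} In the flat Friedmann--Robertson--Walker (FRW) geometry the field equations reduce to
\begin{equation}\label{frw}
3H^2=\rho+V,\qquad \dot H=-\tfrac12s\mu,\qquad \dot\phi=\mu ,
\end{equation}
from which (\ref{entropy}) follows by differentiation. As in the Hamilton--Jacobi treatment of inflation \cite{SB}, we use $\phi$ as a clock. Writing $s[\rho]$ for the inverse of $\rho(s)$,
\begin{equation}\label{HJ}
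\frac{dH}{d\phi}=-\frac12\,s\!\left[3H^2-V(\phi)\right].
\end{equation}

We call a continuous law $\Lambda(H)$ on $[H_-,H_+]$, with $0\le H_-<H_+<\infty$, {\it admissible} if two conditions hold. First, $\Lambda=3H^2$ at both ends and $0<\Lambda<3H^2$ in between. Second, on every closed subinterval not containing $H=0$, the law is piecewise smooth with positive one-sided derivatives. The law of Ref.~\cite{ZSL},
\begin{equation}\label{ZSL}
\frac{\Lambda_Z(H)}{3H^2}=\nu+(1-\nu)\left[\frac{H_F^2}{H^2}+\frac{H^n}{H_I^n}\right],
\end{equation}
is admissible for $n>0$, $0\le\nu<1$ and $H_F\ll H_I$, with $H_-\simeq H_F$ and $H_+\simeq H_I$.

Given an admissible law, define
\begin{equation}\label{rec}
\phi(H)=-\int^H\frac{2\,dx}{s[3x^2-\Lambda(x)]},\qquad V(\phi)=\Lambda(H_*(\phi)),
\end{equation}
where $H_*(\phi)$ is the inverse of $\phi(H)$. It decreases from $H_+$ to $H_-$ on an interval $(\phi_i,\phi_f)$, and there $V'<0$. Beyond a finite endpoint we continue $H_*$ and $V$ as constants. At a corner of the law $V'$ jumps, while $s$, $H$ and $\dot H$ remain continuous.

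If $H_-=0$, then $\phi_f=\infty$. Indeed, $d\ln s/d\ln\rho=1/(1+w)\ge3/4$ gives $s[\rho]\le{\rm const}\times\rho^{3/4}$ at small $\rho$, and the integral (\ref{rec}) diverges. Hence $V>0$ everywhere in all cases.

\medskip
\noindent{\bf Result 2.} {\it For any fluid (\ref{eos}) and any admissible law, consider the expanding flat solutions of (\ref{action}) and (\ref{rec}) that visit $(\phi_i,\phi_f)$.

1) The solution $H_*$ obeys $\Lambda=\Lambda(H)$ exactly. It exists for all $t$, and $H\to H_\pm$ as $t\to\mp\infty$.

2) Every other solution breaks down at a finite time in the past, with either $H\to\infty$ or $s\to0$.

3) Every solution exists for all future times and satisfies $H/H_*(\phi)\to1$.

4) If $c_s^2>0$, linear perturbations have no ghost or gradient instability, and the scalar mode propagates with the sound speed of the fluid.}
\medskip

By construction $H_*$ solves (\ref{HJ}). Along it $dt=-2\,dH/(\rho+p)$, and $\rho+p\le\frac43[3H^2-\Lambda(H)]$ vanishes at least linearly at both ends. The time integral diverges there, which proves 1).

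Now let $H$ be another solution and $\Delta=H-H_*$. The right side of (\ref{HJ}) is locally Lipschitz in $H$ when $\rho>0$, so $\Delta$ never changes sign. Subtracting the two equations at equal $\phi$,
\begin{equation}
\frac{d\Delta}{d\phi}=-\frac{3(H+H_*)}{2\bar\mu}\,\Delta,\qquad \bar\mu=\frac{\rho-\rho_*}{s-s_*}.
\end{equation}
Let the subscript $>$ label the solution with the larger Hubble rate. Convexity gives $\bar\mu\le\mu_>$, and $d\ln a_>/d\phi=H_>/\mu_>$. Therefore
\begin{equation}\label{mono}
\frac{d}{d\phi}\left(a_>^{3/2}\,|\Delta|\right)\le0 .
\end{equation}
This holds for deviations of any size.

Suppose $\Delta>0$. Then $\Delta$ grows toward the past, $s$ stays positive, and the solution can stop only if $H$ diverges. If it existed for all past times, $a$ would tend to zero and (\ref{mono}) would make $H$ unbounded. But once $H>H_+$, the inequality $\dot H\le-\frac32(H^2-H_+^2)$ forces a divergence in a finite past time.

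Suppose instead $\Delta<0$. Then $|\Delta|<H_+$, whereas $a_*\to0$ as $\phi\to\phi_i$. By (\ref{mono}) the solution must stop at some $\phi>\phi_i$, where $s\to0$. Near that point $\dot s=-3Hs-V'$ has a positive lower bound, so the elapsed time is finite. This proves 2).

Toward the future $a^3s$ cannot decrease, while $H$ and $\mu$ stay bounded. The solution thus exists forever with $s>0$, and $a\to\infty$ because $\dot H\ge-2H^2$. The field cannot remain below any $\phi_1<\phi_f$. If it did, $-V'$ would have a positive lower bound, which would keep $s$ and $\dot\phi=\mu$ away from zero. Hence $a_>\to\infty$ for either sign of $\Delta$, and (\ref{mono}) gives $\Delta\to0$. This proves 3) when $H_->0$.

When $H_-=0$ we use $y=H^{-1/2}$, which obeys
\begin{equation}
\frac{dy}{d\phi}=\frac{s[3H^2-V]}{4H^{3/2}} .
\end{equation}
At fixed $\phi$, the logarithmic derivative of the right side with respect to $H$ is $6H^2/(\rho+p)-3/2\ge0$. The right side is thus nonincreasing in $y$, and $|y-y_*|$ cannot grow. Since $y_*\to\infty$, again $H/H_*\to1$.

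Finally, for $c_s^2>0$ one can eliminate $s$ and obtain the Lagrangian $P(X)-V(\phi)$, with $X=\mu^2/2$ and $P=p$. For such a theory the tensor modes are those of general relativity, and the curvature perturbation has the action \cite{GM}
\begin{equation}\label{quad}
S_2=\int dt\,d^3x\,\frac{a^3\epsilon}{c^2}\left[\dot\zeta^2-\frac{c^2}{a^2}(\nabla\zeta)^2\right],
\end{equation}
where $\epsilon=-\dot H/H^2$ and $c^2=P_X/(P_X+2XP_{XX})$. Here $\epsilon=s\mu/2H^2>0$, $P_X=s/\mu$ and $P_X+2XP_{XX}=ds/d\mu$. Hence $c^2=c_s^2$, which proves 4).

In this theory, then, the running law is selected by regularity in the past and is approached by all the other flat solutions. No Lagrangian $P(X,\phi)$ can do better and remain stable. If (\ref{ZSL}) governed an open set of flat solutions, the total pressure $p-\Lambda(H)$ would be a function of the total density $3H^2$ on that set. The squared sound speed would be
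\begin{equation}
c^2=c_s^2(1-\lambda)-\lambda,\qquad \lambda=\frac{1}{6H}\frac{d\Lambda_Z}{dH}.
\end{equation}
Near $H_I$ one has $\lambda\simeq1+n(1-\nu)/2$, and so $c^2<-1$.

The potential is elementary in the cases of main interest. Take $n=2$ and radiation, $\rho=s^{4/3}$, with $H_F$ neglected. The Lagrangian added to $R/2$ is
\begin{equation}\label{rad}
{\cal L}=\frac{27}{256}\left[(\partial\phi)^2\right]^2-3H_I^2\,\frac{1+\nu\psi^4}{(1+\psi^4)^2},
\end{equation}
where $\psi=\frac14[3(1-\nu)]^{3/4}H_I^{1/2}\phi\ge0$. Substitution in (\ref{HJ}) confirms that $H_*=H_I(1+\psi^4)^{-1/2}$, with $\psi\propto a^{1-\nu}$. This is the vacuum--radiation transition of Ref.~\cite{ZSL}. For dust, $\rho=s$, and $H\ll H_I$, one finds $H_*=H_F\coth x$ and $V=3H_F^2(1+\nu/\sinh^2x)$, where $x=\frac32(1-\nu)H_F\phi$.

\section{Bounding the coincidence problem}

Let $\Omega\equiv\Omega_\Lambda=\Lambda/3H^2$ and $r=\Lambda/\rho$. Following Ref.~\cite{Sch05}, we call an epoch {\it coincident} if $1/{\cal R}\le r\le{\cal R}$ for a chosen ${\cal R}>1$. Equivalently,
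\begin{equation}
\delta\le\Omega\le1-\delta,\qquad \delta=\frac{1}{1+{\cal R}} .
\end{equation}
The epochs with $\Omega<\delta$ and $\Omega>1-\delta$ are called fluid and vacuum dominated. Results 3 and 4 below hold for every expanding flat history with $\rho>0$, $0\le w\le1/3$, $\Lambda\ge0$ and $\dot\Lambda\le0$, whether or not it comes from a law $\Lambda(H)$. Both rest on the equation for the Hubble radius $\ell=1/H$,
\begin{equation}\label{ell}
\dot\ell=\tfrac32(1+w)(1-\Omega).
\end{equation}

\medskip
\noindent{\bf Result 3.} {\it If $0<H_-\le H\le H_+$ at all times, the coincident epochs last at most $2/(3\delta H_-)$ in total, and occupy at most $(2/3\delta)\ln(H_+/H_-)$ e-folds.}
\medskip

This follows by integrating $\dot\ell=d\ln\ell/d\ln a\ge3\delta/2$ over those epochs. The final de Sitter phase lasts forever, so the long-run coincidence fraction is zero in both measures, however many equalities occur. In particular, the density parameters of (\ref{ZSL}) are not periodic. For $\nu<\delta$ their early coincidence takes place at $H\sim H_I$. By (\ref{ell}), it increases the total coincident time only by a relative amount of order $H_F/H_I$.

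\medskip
{\it What is gained if vacuum domination ends?} Define a {\it cycle} as the interval from the end of one vacuum dominated epoch to the end of the next, and assume that it contains a fluid dominated epoch. Let vacuum domination resume at $t_v$ and last a time $T_v$. We put
\begin{equation}
H_v=\sqrt{\Lambda(t_v)/3},\qquad {\cal N}=H_vT_v .
\end{equation}
Let $\bar w$ bound $w$ during the last approach to $t_v$, namely while $H\le H_v/\sqrt\delta$.

\medskip
\noindent{\bf Result 4.} {\it The coincident fraction $f$ of the duration of any cycle satisfies}
\begin{equation}\label{bound}
f\ge\frac{A}{A+B+{\cal N}},
\end{equation}
{\it where}
\begin{eqnarray}
A&=&\frac{2\left({\rm artanh}\sqrt{1-\delta}-{\rm artanh}\sqrt\delta\,\right)}{3(1+\bar w)},\\
B&=&\frac{2\sqrt\delta}{3(1-\delta)} .
\end{eqnarray}
{\it For dust the bound cannot be improved, for any $\delta$ or ${\cal N}$.}
\medskip

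To see this, introduce $z=H_v\ell$, which increases with time and equals $\sqrt{1-\delta}$ at $t_v$. Because the vacuum only decays, the part of the cycle before $t_v$ obeys
\begin{equation}\label{sandwich}
z^2\le\Omega\le1-\delta .
\end{equation}
Every fluid dominated moment therefore has $z<\sqrt\delta$. Since there is such a moment, $z$ sweeps the whole interval $[\sqrt\delta,\sqrt{1-\delta}]$ within the cycle. By (\ref{sandwich}), all of that stretch is coincident. From (\ref{ell}), the coincident time $T_c$ and the fluid dominated time $T_m$ satisfy
\begin{eqnarray}
H_vT_c&\ge&\int_{\sqrt\delta}^{\sqrt{1-\delta}}\frac{2\,dz}{3(1+\bar w)(1-z^2)}=A,\\
H_vT_m&\le&\int_0^{\sqrt\delta}\frac{2\,dz}{3(1-\delta)}=B .
\end{eqnarray}
Inserting these in $f=T_c/(T_c+T_m+T_v)$ gives (\ref{bound}).

For sharpness, take dust and $\delta'<\delta$. Let the cycle start at $z\ll1$ with a rapid drop of $\Omega$ to $\delta'$. Keep $\Omega=\delta'$ until $z=\sqrt{\delta'}$. Then hold $\Lambda=3H_v^2$ until the time $t_v+{\cal N}/H_v$, and let it drop rapidly again. As the drops become instantaneous, the initial $z$ tends to zero and $\delta'\to\delta$, one has $H_vT_c\to A$ and $H_vT_m\to B$. Equality in (\ref{bound}) is thus approached.

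The numerator $A$ is the one obtained by Scherrer for a strictly constant $\Lambda$ \cite{Sch19}. The proof shows that this is the shortest passage allowed by the second law, and it also controls the arbitrary history that precedes the passage. For ${\cal R}=10$ and cold matter, $A\simeq1.038$ and $B\simeq0.221$, so that
\begin{equation}\label{num}
f\ge\frac{1.038}{1.26+{\cal N}} .
\end{equation}
In particular, at least $82\%$ of the time before vacuum domination is coincident. Neither the ratio $H_I/H_F$ nor the shape of the decay law appears. A small $f$ can only be caused by a long vacuum epoch.

\medskip
{\it Can the cycles repeat forever?} Take the law (\ref{ZSL}) with $\nu<\delta$ and $H_F/H_I$ small enough that $\Omega$ falls below $\delta$. Choose a peak value $1-\delta<\Omega_p<1$, and write $r_p=\Omega_p/(1-\Omega_p)$. The right side of (\ref{ZSL}) is strictly convex in $\ln H$, so it equals $\Omega_p$ at exactly two points $H_a>H_b$. With $q=H_a/H_b$, which is of order $H_I/H_F$, define
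\begin{equation}\label{periodic}
\Lambda_P(H)=\left\{\begin{array}{ll}\Lambda_Z(H), & H\ge H_b,\\[2pt] q^{-2}\Lambda_P(qH), & 0<H<H_b,\end{array}\right.
\end{equation}
and $\Lambda_P(0)=0$. The law (\ref{ZSL}) is recovered as $\Omega_p\to1$.

\medskip
\noindent{\bf Result 5.} {\it The law (\ref{periodic}) is admissible, and its nonsingular solution coincides with that of (\ref{ZSL}) until the late-time value of $\Omega$ reaches $\Omega_p$. For $H\le H_a$ the density parameters are exactly periodic in $\ln H$, and in $\ln a$ whenever $w$ is constant. There are infinitely many cycles, and $f$ has a positive lower bound common to all of them. Every other flat solution covered by Result 2 approaches the same $\Omega(\phi)$.}
\medskip

Continuity at $H_b$ follows from $q^{-2}\Lambda_Z(H_a)=3H_b^2\Omega_p=\Lambda_Z(H_b)$. Each piece is a rescaled copy of $\Lambda_Z$ and so has positive derivative. For $H\le H_a$ we have $\Omega(H/q)=\Omega(H)\le\Omega_p<1$. The law is therefore admissible with $H_-=0$, and Result 2 applies.

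By (\ref{ell}) each period is crossed in a finite time, and in a fixed number of e-folds if $w$ is constant. During a vacuum epoch $\dot\ell\ge\frac32(1-\Omega_p)$, and $H_v\ell$ runs over the same finite interval in every cycle. Hence ${\cal N}$ is uniformly bounded, and Result 4 bounds $f$ from below. Lastly, at equal $\phi$ one has $\Omega/\Omega_*=(H_*/H)^2\to1$. This completes the proof.

The fractions are easily made explicit for $\nu=0$ and cold matter, dropping terms that vanish as $q\to\infty$. On the way up to the peak, $\Omega=H_F^2/H^2$, so $H_v=H_F$ and $\ell\le1/H_F$. On the way down, $\Omega=\Omega_p(H/H_b)^n$, so $\ell\le(1-\delta)^{-1/n}/H_F$ until vacuum domination ends. On the two branches Eq.~(\ref{ell}) gives, respectively,
\begin{equation}\label{branches}
d\ln a=\frac{dt}{\ell}=\frac13\,d\ln r,\qquad d\ln a=-\frac{2}{3n}\,d\ln r .
\end{equation}
Integrating between $r={\cal R}$ and $r=r_p$,
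\begin{equation}\label{Nbound}
{\cal N}\le\left[\frac13+\frac{2}{3n}(1-\delta)^{-1/n}\right]\ln\frac{r_p}{\cal R}.
\end{equation}
The lower bound on $f$ thus falls only logarithmically as the peak approaches exact de Sitter space.

Each cycle is much longer than the previous one, so the fraction of the total elapsed time has no limit, and $f$ refers to cycles as delimited above. The fraction $f_a$ of e-folds is free of this ambiguity. Integrating $d\ln a=\frac23\,d\ln\ell/(1-\Omega)$ over one cold period gives
\begin{equation}\label{Ncyc}
N_{\rm cyc}=\frac23\left[\ln q+\left(\frac12+\frac1n\right)\ln(1+r_p)\right].
\end{equation}
By (\ref{branches}), the two coincident passages take $\frac23(1+2/n)\ln{\cal R}$ of these e-folds. The long-run fraction is therefore
\begin{equation}\label{fa}
f_a=\frac{(1+2/n)\ln{\cal R}}{\ln q+(1/2+1/n)\ln(1+r_p)} .
\end{equation}
For $n=2$, ${\cal R}=10$ and $q=10^{60}$, Eqs.~(\ref{num}), (\ref{Nbound}) and (\ref{fa}) give:
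\begin{center}
\begin{tabular}{cccc}
\hline
$r_p$ & \quad${\cal N}\le$\quad & \quad$f\ge$\quad & \quad$f_a$\quad\\
\hline
$10^{2}$ & 1.58 & 0.36 & 0.032\\
$10^{6}$ & 7.87 & 0.11 & 0.030\\
$10^{31}$ & 47.2 & 0.021 & 0.022\\
\hline
\end{tabular}
\end{center}
For the original law (\ref{ZSL}) both fractions vanish.

The last row has a special meaning. A small spatial curvature contributes $\Omega_k\propto(aH)^{-2}$, which is multiplied in each period by $q^2e^{-2N_{\rm cyc}}$. By (\ref{Ncyc}) it is diluted precisely when
\begin{equation}\label{flat}
1+r_p>q^{\,n/(n+2)} ,
\end{equation}
that is, for $r_p\gtrsim10^{30}$ in this example. Each vacuum epoch then serves as inflation for the next cycle, and the coincidence still has a frequency of about two percent in both measures. For smaller $r_p$, indefinite repetition requires exact flatness. A large $r_p$ is not a large number in the action: for dust $\phi\propto t$, and $r_p=10^{31}$ corresponds to a plateau of $V$ about 24 Hubble times long.

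\section{Final comments and conclusion}

We have derived the running vacuum cosmologies from a local covariant action in which the vacuum, the fluid and their energy exchange all keep their original meaning. The double equality of Ref.~\cite{ZSL} has been replaced by a sharp bound valid for any decaying vacuum, and by a model with infinitely many coincidences and the same past. The total stress tensor obeys the dominant energy condition, so no phantom component or bounce is involved.

The scope of these results is best seen by going through the usual puzzles:
\begin{itemize}

\item {\it Singularity:} The running law characterizes the only flat solution that extends to $t=-\infty$, and its curvature scalars are bounded. As for any flat de Sitter beginning, this does not imply past geodesic completeness \cite{BGV}.

\item {\it Exit from inflation and entropy:} The background is exactly that of Refs.~\cite{Perico2013,ZSL}, so its smooth exit is retained. The entropy production is now a field equation, Eq.~(\ref{entropy}).

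\item {\it Perturbations:} Result 2 excludes ghost and gradient instabilities, but it is not a nonlinear stability theorem for inhomogeneous data. Matter and radiation share one velocity here, and a realistic account of structure would need separate fluids. The action also exposes a difficulty of the power law (\ref{ZSL}). For decay into radiation, $\epsilon\propto a^{2n(1-\nu)}$ deep in the first de Sitter phase, and vacuum fluctuations of (\ref{quad}) have $n_s-1=-2n(1-\nu)$. For $n=2$ the observed spectrum must therefore have another origin.

\item {\it Future of the Universe:} Equation (\ref{periodic}) realizes the succession of ever lower de Sitter scales anticipated in Ref.~\cite{ZSL}. It is akin to the recurring dark energy of Refs.~\cite{DKS,Griest} and to the log-periodic cosmologies of Ref.~\cite{Calcagni}. The new parameter $\Omega_p$ affects only the future, so present data cannot fix it.

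\item {\it Coincidence problem:} The quantities $f$ and $f_a$ are fractions of time and of expansion. Turning them into probabilities for observers requires a further assumption, which we have not made.

\item {\it Cosmological constant problem:} This remains unsolved. For constant $w$, and with a suitable origin of $\phi$, the periodic part of the potential obeys $V(q^\kappa\phi)=q^{-2}V(\phi)$, with $\kappa=(1-w)/(1+w)$. This discrete scaling excludes an additive constant and relates all the de Sitter scales through the single number $q$. However, $q$ is an input, and we have not shown that the scaling survives quantum corrections.

\end{itemize}

What remains is to obtain the potential $V(\phi)$, and with it the period $q$, from a microscopic theory.

\end{document}
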